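\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\supp}{\operatorname{supp}}

\title[Convergence to the fibered stable current]{An elementary proof of convergence to the fibered stable current for skew products of H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a skew product of H\'enon maps over a compact base, Pal showed that the normalized pullbacks of a truncated positive closed current accumulate only at multiples of the fibered stable current. We give a short, self-contained proof. The limit points are identified by one convolution with $\log|y|$ and Fubini's theorem, without capacity estimates or exponential integrability of plurisubharmonic functions. We also compute the multiple, which can vanish.
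\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Friedland and Milnor \cite{FM}, a polynomial automorphism of $\C^2$ that is conjugate neither to an affine map nor to an elementary map is conjugate to a composition of generalized H\'enon maps. Bedford--Smillie \cite{BS1,BS3} and Forn{\ae}ss--Sibony \cite{FS1} studied such a composition through its stable current, which attracts the normalized pullbacks of many other currents. This note concerns the fibered version of that phenomenon, found in Pal's thesis \cite{P} and in her paper with Verma \cite{PV1}.

\medskip

Let $\si$ be a continuous self map of a compact metric space $M$. Consider the skew product $H(\la,z)=(\si(\la),H_\la(z))$ of $M\times\C^2$, where $z=(x,y)$ and
\[
H_\la=H_\la^{(m)}\circ\cdots\circ H_\la^{(1)},\qquad
H_\la^{(j)}(x,y)=\big(y,\;p_{j,\la}(y)-a_j(\la)x\big).
\]
The polynomial $p_{j,\la}$ is monic of degree $d_j\ge2$. Its coefficients and $a_j(\la)$ are continuous in $\la$, and $a_j$ has no zeros. Put $d=d_1\cdots d_m$ and
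\[
H_\la^{+n}=H_{\si^{n-1}(\la)}\circ\cdots\circ H_{\si(\la)}\circ H_\la .
\]
The fibered Green function and the fibered stable current are
\[
G_\la^+=\lim_{n\to\infty}d^{-n}\log^+\|H_\la^{+n}\|,\qquad \mu_\la^+=dd^cG_\la^+,
\]
where $dd^c=2i\pa\bar\pa$. The existence of the limit is checked in Section 2.

\medskip

Take a positive closed $(1,1)$-current $T$ on an open set $\Omega\subset\C^2$ and a function $\psi\in C_0^\infty(\Omega)$ with $\psi\ge0$, and extend $\psi T$ by zero to $\C^2$. (If $T$ is closed only near $\supp\psi$, shrink $\Omega$.) Denote by $S_\la(\psi,T)$ the set of subsequential limits, in the sense of currents, of $d^{-n}(H_\la^{+n})^*(\psi T)$. Our aim is to prove Theorem 1.3 of \cite{P}, which extends \cite[Theorem 1.6]{BS3} to skew products.

\begin{thm}\label{main}
For every $\la\in M$, the set $S_\la(\psi,T)$ is nonempty, and each of its elements equals $c\mu_\la^+$ for some constant $c\ge0$. Furthermore, as $n\to\infty$,
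\begin{itemize}
\item[$(i)$] $d^{-n}(H_\la^{+n})^*(T\wedge d\psi)\to0$ and $d^{-n}(H_\la^{+n})^*(T\wedge d^c\psi)\to0$;
\item[$(ii)$] $d^{-n}(H_\la^{+n})^*(T\wedge dd^c\psi)\to0$.
\end{itemize}
\end{thm}

The wording in \cite{P} is ``positive multiple''. This has to be read as $c\ge0$, since the limit can be zero even when $\psi T\ne0$; see Remark \ref{zero}. The following complement determines the multiples, and hence decides when they are strictly positive.

\begin{prop}\label{constant}
Let
\[
c_n=\frac1{4\pi^2d^n}\int\log^+\big\|(H_\la^{+n})^{-1}\big\|\;T\wedge dd^c\psi .
\]
Then $d^{-n}(H_\la^{+n})^*(\psi T)-c_n\mu_\la^+\to0$. In particular, all the multiples in Theorem \ref{main} are strictly positive if and only if $\liminf c_n>0$.
\end{prop}

That limit points exist and are closed follows from a brief argument going back to Bedford and Smillie, which we reproduce. The difficulty in Theorem \ref{main} is to identify them. For $R>0$, let
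\[
W_R^+=\big\{|x|\le\max(R,|y|/2)\big\},\qquad W_R^-=\big\{|y|\le\max(R,|x|/2)\big\}.
\]
The identification is provided by the next statement. It is a form of the uniqueness theorem of Forn{\ae}ss and Sibony \cite{FS2}, whose version for sequences of maps is \cite[Theorem 1.10]{P}.

\begin{prop}\label{rigid}
Let $\ga$ be a positive closed $(1,1)$-current on $\C^2$. Suppose that, for some $R>0$, we have $H_\la^{+n}(\supp\ga)\subset W_R^-$ for all $n\ge1$. Then $\ga=c\mu_\la^+$ for some $c\ge0$.
\end{prop}

Two earlier ways of carrying out this step should be mentioned. The proof of Theorem \ref{main} in \cite{P,PV1} obtains a potential for $\ga$ from a structure theorem \cite[Proposition 8.3.6]{MNTU}, normalizes it at infinity, and shows that the normalization is preserved by the dynamics. It then compares the potential with $G_\la^+$ separately on the escaping set, on the interior of its complement, and on their common boundary. The second comparison rests on an inequality between area and capacity.

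The shortest earlier argument known to us is that of Dinh and Sibony \cite[Theorem 6.6]{DS}, adapted to sequences of maps in \cite[Chapter 4]{P} and \cite{PV2}. It extends the currents to $\mathbb P^2$ and requires quasi-potentials that are uniformly bounded near the attracting point at infinity. Its main estimate comes from the compactness theory and the uniform exponential integrability of quasi-plurisubharmonic functions.

\medskip

The proof given here needs none of these tools. A closed $(1,1)$-current $S$ satisfies $\Delta_yS=dd^cs$, where $s$ is one of its coefficients. Convolving with $\log|y|$ turns $\langle S,\Phi\rangle$ into an explicit integral against the measure $s$, and Fubini's theorem estimates this integral (Lemma \ref{key}). There is no potential to normalize, and there is no need to follow the mass of a current along the orbit or to distinguish bounded orbits from escaping ones.

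Several ideas are borrowed. The integral formula is the dual form of the canonical potential used by Dujardin \cite{Du} and by Dinh--Dujardin--Sibony \cite[Section 2]{DDS}, and our derivation of it is a one-variable version of Lelong's construction of potentials \cite{L}. Pushing $\ga$ forward, and then testing it against a density with bounded $L^1$ norm and exponentially large $L^\infty$ norm, is the scheme of \cite{DS}. The constant Jacobian is exploited in \cite{FS1} and \cite{P} as well. What we contribute is the observation that the whole identification reduces to the direct computation in Lemma \ref{key}.

\medskip

Section 2 treats the filtration and the Green function. Proposition \ref{rigid} is proved in Section 3. Theorem \ref{main} and Proposition \ref{constant} are proved in Section 4.

\section{Filtrations and fibered Green functions}

From now on $\la$ is fixed, and we abbreviate
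\[
f_n=H_\la^{+n},\qquad G=G_\la^+,\qquad \mu=\mu_\la^+,\qquad L(x,y)=\log^+|y| .
\]
Lebesgue measure is written $dA$ on $\C$ and $dV$ on $\C^2$. The letter $C$ denotes constants that do not depend on $n$.

\subsection{A lemma on invariant regions}

\begin{lem}\label{filt}
If $R$ is sufficiently large, then
\[
H_\tau(W_R^+)\subset W_R^+,\qquad H_\tau^{-1}(W_R^-)\subset W_R^-
\]
for every $\tau\in M$, and $L\circ H_\tau-d\cdot L$ is bounded on $W_R^+$, uniformly in $\tau$.
\end{lem}

\begin{proof}
It is enough to treat one factor $h(x,y)=(y,p(y)-ax)$, with its degree $k\ge2$ in place of $d$. Since $M$ is compact, for all large $R$ and all factors we have
\begin{equation}\label{growth}
2|y|\le\tfrac12|y|^k\le|p(y)-ax|\le2|y|^k\qquad\text{if } |y|>R,\ |x|\le2|y| .
\end{equation}
Let $(x,y)\in W_R^+$. If $|y|\le R$, then $h(x,y)\in W_R^+$; also $|x|\le R$, so $L\circ h-kL$ is bounded at such points. If $|y|>R$, then \eqref{growth} applies and gives $h(x,y)\in W_R^+$ and $|L\circ h-kL|\le\log2$.

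The inverse is $h^{-1}(x,y)=((p(x)-y)/a,\,x)$. For large $R$, we have $|p(x)-y|/|a|\ge2|x|$ if $|x|>R$ and $|y|\le|x|$. The same two cases show that $h^{-1}(W_R^-)\subset W_R^-$.
\end{proof}

\subsection{The Green function}

By the lemma, consecutive terms of the sequence $d^{-n}L\circ f_n$ differ by $O(d^{-n})$ on $W_R^+$. Since $\log^+\|z\|-L(z)$ is bounded on $W_R^+$, the limit defining $G$ exists there, and
\begin{equation}\label{green}
\big|G-d^{-n}L\circ f_n\big|\le Cd^{-n}\qquad\text{on }W_R^+,\quad n\ge0,
\end{equation}
where $f_0$ is the identity. Every compact set lies in some $W_R^+$, so $G$ is continuous and plurisubharmonic on $\C^2$. On the line $x=0$ it is non-negative and, by \eqref{green} with $n=0$, unbounded. By Liouville's theorem it is not harmonic on this line. Thus $\mu\ne0$.

\section{Rigidity of the fibered stable current}

The proof of Proposition \ref{rigid} rests on the following lemma, which involves no dynamics.

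\subsection{A convolution lemma}

\begin{lem}\label{key}
Let $R\ge1$, and let $S$ be a positive closed $(1,1)$-current on $\C^2$ supported in $W_R^-$. There is a number $\kappa\ge0$, depending only on $S$, with the following property. If $\Phi$ is a test $(1,1)$-form supported in $W_R^+$ and $dd^c\Phi=g\,dV$, then for $0<\ep\le1$,
\[
\Big|2\pi\langle S,\Phi\rangle-\kappa\int L\,dd^c\Phi\Big|
\le\kappa\Big(\log\frac{9R^2}{\ep}\,\|g\|_{L^1}+\frac{\pi^2R^2\ep^2}{2}\,\|g\|_{L^\infty}\Big).
\]
\end{lem}

\begin{proof}
Write $S=\frac i2\sum S_{jk}\,dz_j\wedge d\bar z_k$, where $(z_1,z_2)=(x,y)$. The coefficient $s=S_{22}$ is a positive measure. The projection to the $x$-plane is proper on $W_R^-$, so it pushes $S$ forward to a closed current of degree zero on $\C$, that is, to a constant $\kappa\ge0$. In other words,
\begin{equation}\label{marginal}
\int u(x)\,ds=\kappa\int_\C u\,dA\qquad\text{for all integrable Borel functions $u$ on $\C$.}
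\end{equation}

As $S$ is closed, $\pa_2S_{jk}=\pa_jS_{2k}$ and $\bar\pa_2S_{2k}=\bar\pa_kS_{22}$. Hence $\pa_2\bar\pa_2S_{jk}=\pa_j\bar\pa_ks$, which says that
\[
\Delta_yS=dd^cs .
\]
Here $\Delta_y=4\pa_2\bar\pa_2$ acts on each coefficient. Let $\widehat\Phi$ be the form obtained by convolving each coefficient of $\Phi$, in the variable $y$ alone, with $\frac1{2\pi}\log|y|$, and define $\widehat g$ in the same way. Then $\widehat\Phi$ is smooth, $\Delta_y\widehat\Phi=\Phi$ and $dd^c\widehat\Phi=\widehat g\,dV$. Moreover $\widehat\Phi$ vanishes for large $|x|$, so its support meets $W_R^-$ in a compact set. We may therefore integrate by parts:
\[
\langle S,\Phi\rangle=\langle\Delta_yS,\widehat\Phi\rangle=\langle dd^cs,\widehat\Phi\rangle=\int\widehat g\,ds .
\]
Together with \eqref{marginal}, this gives
\begin{equation}\label{formula}
2\pi\langle S,\Phi\rangle-\kappa\int L\,dd^c\Phi
=\iint\big(\log|y-\zeta|-\log^+|y|\big)\,g(x,y)\,dA(y)\,ds(x,\zeta).
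\end{equation}

Only points with $(x,y)\in W_R^+$ and $(x,\zeta)\in W_R^-$ contribute, and they satisfy $|\zeta|\le\max(R,|y|/4)$. If $|y|\ge2R$, then $|\zeta|\le|y|/2$, and the kernel in \eqref{formula} has modulus at most $\log2$. If $|y|<2R$, then $|x|\le R$ and $|y-\zeta|\le3R$. In both cases,
\[
\big|\log|y-\zeta|-\log^+|y|\big|\le\log\frac{9R^2}{\ep}+\mathbf 1_{\{|x|\le R\}}\log^+\frac{\ep}{|y-\zeta|}.
\]
Insert this in \eqref{formula}. By \eqref{marginal}, we have $\iint|g(x,y)|\,dA(y)\,ds=\kappa\|g\|_{L^1}$ and $s(\{|x|\le R\})=\kappa\pi R^2$. Since $\int_\C\log^+(\ep/|y-\zeta|)\,dA(y)=\pi\ep^2/2$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{rigid}}

\begin{proof}
The currents $\ga_n=d^n(f_n)_*\ga$ are positive, closed and supported in $W_R^-$. Let $\kappa_n$ be the number that Lemma \ref{key} attaches to $\ga_n$. It does not change when $R$ is increased.

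Fix a test $(1,1)$-form $\varphi$, and increase $R$ so that Lemma \ref{filt} holds and $\supp\varphi\subset W_R^+$. Then $\Phi_n=(f_n)_*\varphi$ is supported in $W_R^+$. Write $dd^c\Phi_n=g_n\,dV$. The Jacobian determinant of $H_\tau$ is the constant $a_1(\tau)\cdots a_m(\tau)$, whose modulus is at least some $b\in(0,1]$ independent of $\tau$. By a change of variables,
\[
\|g_n\|_{L^1}=\|g_0\|_{L^1},\qquad\|g_n\|_{L^\infty}\le b^{-2n}\|g_0\|_{L^\infty}.
\]
Apply Lemma \ref{key} to $\ga_n$ and $\Phi_n$ with $\ep=b^n$, and divide by $d^n$. For $n\ge1$ this gives
\[
\Big|2\pi\langle\ga,\varphi\rangle-\kappa_n\int d^{-n}(L\circ f_n)\,dd^c\varphi\Big|\le C\kappa_n\,nd^{-n}.
\]
In view of \eqref{green}, we have shown that for every test form $\varphi$,
\begin{equation}\label{ratio}
2\pi\langle\ga,\varphi\rangle=\kappa_n\big(\langle\mu,\varphi\rangle+O(nd^{-n})\big).
\end{equation}
Choosing one $\varphi$ with $\langle\mu,\varphi\rangle\ne0$, we see that $\kappa_n$ converges, say to $2\pi c\ge0$. Letting $n\to\infty$ in \eqref{ratio} for an arbitrary $\varphi$ now yields $\ga=c\mu$.
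\end{proof}

\begin{rem}
By \eqref{growth}, for large $R$ every point outside $W_R^-$ escapes to infinity under any sequence of the maps $H_\tau$. So Proposition \ref{rigid} applies to every positive closed $(1,1)$-current supported on the set $K_\la^+$ of points with bounded forward orbit, and shows that $K_\la^+$ is rigid. The map $\si$ plays no role in this note: all the proofs apply to $f_n=H_{\la_n}\circ\cdots\circ H_{\la_1}$ for an arbitrary sequence $(\la_n)$ in $M$.
\end{rem}

\section{Convergence of currents}

It remains to prove Theorem \ref{main} and Proposition \ref{constant}. Put $S_n=d^{-n}f_n^*(\psi T)$, and fix $R$ as in Lemma \ref{filt} with $\supp\psi\subset W_R^-$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\emph{Step 1: Limit points exist.}
Let $\rho=\log(1+\|z\|^2)$ and $\om=dd^c\rho$, a strictly positive form. The maps $H_\tau^{-1}$ are polynomial of degree at most $d$, with uniformly bounded coefficients. Thus $\rho\circ H_\tau^{-1}\le d\cdot\rho+C$, and by induction $0\le\rho\circ f_n^{-1}\le d^n(\rho+C)$. Choose $\chi\in C_0^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on $\supp\psi$. Since $T$ is closed, Stokes' theorem gives
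\begin{equation}\label{mass}
\int\chi T\wedge(f_n)_*\om=\int(\rho\circ f_n^{-1})\,T\wedge dd^c\chi\le Cd^n .
\end{equation}
As $\psi\le C\chi$, the integrals $\int S_n\wedge\om$ are bounded. The positive currents $S_n$ thus have uniformly bounded mass on compact sets, and every subsequence has a convergent subsequence.

\medskip

\noindent\emph{Step 2: $(i)$ and $(ii)$ hold, and limit points are closed.}
Let $\alpha$ be a test $(1,0)$-form, so that $i\alpha\wedge\bar\alpha\le C\om$. The Cauchy--Schwarz inequality for the positive current $\chi T$, followed by \eqref{mass}, gives
\[
\big|\langle f_n^*(T\wedge\bar\pa\psi),\alpha\rangle\big|^2
\le\int\chi T\wedge i\pa\psi\wedge\bar\pa\psi\;\cdot\int\chi T\wedge(f_n)_*(i\alpha\wedge\bar\alpha)\le Cd^n .
\]
Hence $d^{-n}f_n^*(T\wedge\bar\pa\psi)\to0$, and by conjugation $d^{-n}f_n^*(T\wedge\pa\psi)\to0$. This proves $(i)$. Taking the exterior derivative of the second limit in $(i)$ gives $(ii)$. The first limit in $(i)$ says that $dS_n\to0$, so every $\ga\in S_\la(\psi,T)$ is closed.

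\medskip

\noindent\emph{Step 3: Limit points are multiples of $\mu$.}
For $n\ge N\ge0$, the map $f_N\circ f_n^{-1}$ is a composition of $n-N$ maps $H_\tau^{-1}$, and so sends $\supp\psi$ into $W_R^-$. Hence $S_n$ is supported in the closed set $f_N^{-1}(W_R^-)$. Every $\ga\in S_\la(\psi,T)$ therefore satisfies $f_N(\supp\ga)\subset W_R^-$ for all $N$. By Proposition \ref{rigid}, $\ga=c\mu$ with $c\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{constant}}

\begin{proof}
Let $\ell(x)$ be a smooth subharmonic function equal to $\log|x|$ for $|x|\ge1$. Regard it as a function on $\C^2$, and put $\theta=dd^c\ell$. The difference $\ell-\log^+\|z\|$ is bounded on $W_R^-$, which contains $f_n^{-1}(\supp\psi)$. By Stokes' theorem,
\[
\int S_n\wedge\theta=d^{-n}\int(\ell\circ f_n^{-1})\,T\wedge dd^c\psi=4\pi^2c_n+O(d^{-n}).
\]
By \eqref{green}, on each vertical line $G$ is a subharmonic function of the form $\log^+|y|+O(1)$, so its Laplacian there has total mass $2\pi$. The form $\theta$ has mass $2\pi$ on the $x$-plane, and therefore $\int\mu\wedge\theta=4\pi^2$.

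Now suppose that $S_{n_j}\to c\mu$. These currents are supported in $W_R^-$, which meets $\supp\theta$ in a compact set. Hence $\int S_{n_j}\wedge\theta\to4\pi^2c$, that is, $c_{n_j}\to c$. Since every subsequence of $(S_n)$ has a further subsequence of this kind, $S_n-c_n\mu\to0$ and the multiples in Theorem \ref{main} are exactly the limit points of $(c_n)$.
\end{proof}

\begin{rem}\label{zero}
Take $R$ as in Lemma \ref{filt}, $T=dd^c\|z\|^2$, and any $\psi\not\equiv0$ with support disjoint from $W_R^+$. Since $f_n(W_R^+)\subset W_R^+$, every $S_n$ vanishes on the strip $\{|x|<R\}$. The current $\mu$ does not vanish there, because $G$ is not harmonic on the line $x=0$. So Theorem \ref{main} forces $S_n\to0$, although $\psi T\ne0$. The conclusion $c\ge0$ thus cannot be replaced by $c>0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BS1} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity}, Invent. Math. \textbf{103} (1991), 69--99.

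\bibitem{BS3} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. III. Ergodicity, exponents and entropy of the equilibrium measure}, Math. Ann. \textbf{294} (1992), 395--420.

\bibitem{DDS} T.-C. Dinh, R. Dujardin and N. Sibony, \emph{On the dynamics near infinity of some polynomial mappings in $\C^2$}, Math. Ann. \textbf{333} (2005), 703--739.

\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Rigidity of Julia sets for H\'enon type maps}, J. Mod. Dyn. \textbf{8} (2014), 499--548.

\bibitem{Du} R. Dujardin, \emph{H\'enon-like mappings in $\C^2$}, Amer. J. Math. \textbf{126} (2004), 439--472.

\bibitem{FS1} J. E. Forn{\ae}ss and N. Sibony, \emph{Complex H\'enon mappings in $\C^2$ and Fatou--Bieberbach domains}, Duke Math. J. \textbf{65} (1992), 345--380.

\bibitem{FS2} J. E. Forn{\ae}ss and N. Sibony, \emph{Complex dynamics in higher dimensions}, in: Complex Potential Theory (Montreal, 1993), Kluwer, Dordrecht, 1994, 131--186.

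\bibitem{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem{L} P. Lelong, \emph{Fonctions enti\`eres ($n$ variables) et fonctions plurisousharmoniques d'ordre fini dans $\C^n$}, J. Analyse Math. \textbf{12} (1964), 365--407.

\bibitem{MNTU} S. Morosawa, Y. Nishimura, M. Taniguchi and T. Ueda, \emph{Holomorphic Dynamics}, Cambridge University Press, 2000.

\bibitem{P} R. Pal, \emph{Dynamical properties of families of holomorphic mappings}, Ph.D. thesis, Indian Institute of Science, 2015, arXiv:1507.07097.

\bibitem{PV1} R. Pal and K. Verma, \emph{Dynamical properties of families of holomorphic mappings}, arXiv:1504.03431.

\bibitem{PV2} R. Pal and K. Verma, \emph{Ergodic properties of families of H\'enon maps}, arXiv:1708.06247.

\end{thebibliography}

\end{document}
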